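\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{framed}
\usepackage{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\av}{\mathrm{av}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}

\title{Exact recovery of sparsely used convolutional dictionaries\\ with arbitrary filters and linear sparsity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $Y=A*X$ be the convolution of a sparse random array $X$ with an unknown $n\times n$ matrix $A$ of finite filters. This model contains both square dictionary learning and short-and-sparse blind deconvolution. We give an algorithm which with high probability recovers $A$ and $X$ exactly, up to permutation, scaling and shifts, using polynomially many samples and arithmetic operations. The only assumption on $A$ is that its determinant is not the zero polynomial. The filters may be smooth, ill-conditioned or without a stable inverse, and none of the bounds depends on them. For Bernoulli-Gaussian sources, the fraction of nonzero entries can be any constant smaller than one.
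\end{abstract}

\section{Introduction}

Dictionary learning and blind source separation ask for the two factors of a linear mixture of sparse signals when only the mixture is known. For instantaneous square mixtures $Y=AX$, Spielman, Wang and Wright \cite{SWW} proved that both factors can be found exactly, in polynomial time, with no condition on $A$ other than invertibility. In acoustics, seismology and microscopy, however, the mixing is a convolution. Our purpose is to prove a theorem of the same generality for convolutions.

Fix an integer $D\ge1$, for instance $D=1$ for time series and $D=2$ for images. A \emph{filter of degree at most $d$} is a family of real $n\times n$ matrices $A_s$, $s\in\{0,\ldots,d\}^D$. We identify it with the matrix polynomial $A(z)=\sum_s A_sz^s$. We write $[p]=\{1,\ldots,p\}$.

\begin{framed}\noindent\textbf{The main problem:}

\medskip\noindent
A filter $A$ of degree at most $d$ with $\det A(z)\not\equiv0$ and a sparse random array $X=(X_{it})_{i\in[n],\,t\in\Z^D}$ with columns $x_t\in\R^n$ are unknown. Find them from the observations
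\[
y_t=\sum_s A_sx_{t-s},\qquad t\in[p]^D .
\]
\end{framed}

The observations do not change if $(A,X)$ is replaced by $(A^*,X^*)$, where
\begin{equation}\label{eq:equiv}
X^*_{it}=c_iX_{\pi(i),t+s_i},\qquad A^*(z)e_i=c_i^{-1}z^{s_i}A(z)e_{\pi(i)} .
\end{equation}
Here $\pi$ is a permutation, $c_i\ne0$ and $s_i\in\Z^D$. Such pairs will be called \emph{equivalent}. For the sources we take the Bernoulli-Subgaussian model of \cite{SWW,LuhVu,Adamczak}, with two nondegeneracy conditions added.

\begin{framed}\noindent\textbf{Probabilistic model specification}

\medskip\noindent
$X_{it}=\chi_{it}R_{it}$, where all the variables $\chi_{it},R_{it}$ are independent and
\begin{itemize}
\item $\p(\chi_{it}=1)=1-\p(\chi_{it}=0)=\theta\in(0,1)$,
\item the $R_{it}$ are copies of a variable $R$ with $\E R=0$, $\E|R|\ge1/10$ and $\p(|R|\ge u)\le2e^{-u^2/2}$,
\item for some $M\ge1$ we have $\p(|R|\le u)\le Mu$ for all $u>0$, and the excess kurtosis $\kappa=\E X_{it}^4/(\E X_{it}^2)^2-3$ satisfies $|\kappa|\ge1/M$.
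\end{itemize}
\end{framed}

For Gaussian $R$ the conditions hold for every $\theta$, with $M=1/(1-\theta)$. If $\theta\le1/4$, then $\kappa\ge1$ whatever the law of $R$. In particular Rademacher coefficients are allowed.

The instantaneous case is well understood. The ER-SpUD algorithm of \cite{SWW} works for $\theta\lesssim n^{-1/2}$. Its sample size was reduced by Luh and Vu \cite{LuhVu} and then, for a variant, to $O(n\log n)$ by Adamczak \cite{Adamczak} and by B{\l}asiok and Nelson \cite{BN}. Sun, Qu and Wright \cite{SQW} reached constant $\theta$ with polynomially many samples.

For convolutions, the guarantees we know of fall into two groups. The first assumes that the convolution has a stable inverse. This is the usual setting of equalization by higher moments \cite{Wiggins,Donoho,SW,Tugnait} and of the convex method of \cite{SunDonoho}. Wang and Chi \cite{WangChi} adapted ER-SpUD to invertible circulant matrices, and constant $\theta$ was reached for such matrices in \cite{LiBresler,QLZ,ShiChi}. The sample sizes in these three papers grow polynomially with the condition number. The approximate recovery of several filters in \cite{QZLZZ} also requires good conditioning.

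The second group treats one short kernel ($n=D=1$) and very sparse inputs \cite{ZKW,KZLW}. The exact recovery theorem of Kuo, Zhang, Lau and Wright \cite{KZLW} requires, up to logarithms, $\theta\lesssim(d\sqrt\mu+\sqrt d)^{-1}$, where $\mu$ is the largest correlation between distinct shifts of the kernel. This is $\theta\lesssim d^{-3/4}$ for a random kernel and $\theta\lesssim 1/d$ for a smooth one. A related identification problem for linear systems with sparse inputs is studied in \cite{BLISS}.

The obstacle is the lack of an inverse. ER-SpUD uses the fact that the rows of $X$ lie in the row space of $Y$, but no finite filter inverts a polynomial which is not a monomial. A kernel such as $(1+z)^d$ has no stable inverse of any length, and it damps a whole band of frequencies by a factor exponential in $d$. One cannot wait for an isolated spike either, because its probability is exponentially small in $\theta d^D$.

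We replace invertibility by a count of dimensions. On a large window, convolution with $A$ annihilates only a small fraction of all directions, however badly conditioned $A$ is. We measure all errors in the norm given by the covariance of the window, and we use the zeros of $X$ to control the missing directions. This leads to the following algorithm, whose details are in Section \ref{sec:steps}.

\begin{framed}\noindent\textbf{Exact recovery of a convolutive mixture.}
\begin{enumerate}
\item Whiten long windows of $Y$. From their fourth cumulants find $n$ linear filters whose outputs $\tilde X$ approximate the sources.
\item Threshold $\tilde X$ to find the support of $X$ on a collection of shorter windows. Choose their size so that the covariance norm on filters changes little when the windows are trimmed.
\item Improve an estimate of $A$ by a sequence of damped linear least squares problems in this norm.
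\item Compute the entries of $X$ by least squares on sliding windows.
\end{enumerate}
\end{framed}

We count arithmetic operations and square roots on real numbers, and $\|A\|_F$ denotes the Euclidean norm of all coefficients of $A$. Our result is as follows.

\begin{theorem}\label{thm:main}
For every $D\ge1$ there are a constant $C=C(D)$ and a randomized algorithm with the following property. Let $d\ge1$, let $A$ be any filter of degree at most $d$ with $\det A(z)\not\equiv0$, and let $X$ follow the above model. Suppose that
\[
p\ge\Big(\frac{ndM}{\theta(1-\theta)}\Big)^{C}.
\]
Then, with probability at least $1-p^{-1/C}$, there is a pair $(A^*,X^*)$ as in \eqref{eq:equiv}, with $1/4\le c_i^2\,\E X_{it}^2\le4$, for which the following holds. For every $k\ge1$, given $d$ and $(y_t)_{t\in[p]^D}$, the algorithm computes in at most $kp^C$ operations $\hat A$ and $\hat X$ such that
\[
\|\hat A-A^*\|_F\le2^{-k}\|A^*\|_F,\qquad |\hat X_{it}-X^*_{it}|\le2^{-k}
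\]
for all $i\in[n]$ and $t\in[\sqrt p,p-\sqrt p]^D$.
\end{theorem}

The sample does not depend on $k$. Thus recovery is exact in the usual sense for iterative methods: one finite sample gives a sequence which converges geometrically to the true solution. For $n=D=1$, the theorem solves short-and-sparse deconvolution for every nonzero kernel and every constant sparsity rate of Bernoulli-Gaussian inputs. To our knowledge, even this special case is new.

\paragraph{Remark}
Suppose there are more sensors than sources and $A(z)$ has rank $n$ over the rational functions. Then the theorem, applied to $n$ Gaussian combinations of the sensors, recovers the sources. On the other hand, our exponent $C$ is large and we have not tried to optimize it. For instantaneous mixtures we do not improve the known bounds, and we do not address the conjecture of \cite{SQW} that $O(n\log n)$ samples suffice for constant $\theta$. As in \cite{SWW}, the model is noiseless. The cost of performing the operations in finite precision will depend on $A$.

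\section{Proof of Theorem \ref{thm:main}}

The main new ingredient is Proposition \ref{prop:main}, which bounds the conditioning of the linearized problem uniformly in $A$. We state it first and then deduce the theorem in four steps. The proposition is proved in Section \ref{sec:prop}.

By $\|\cdot\|$ we denote the Euclidean norm or the operator norm. The letter $\Lambda$ stands for a constant diagonal matrix. Implicit constants depend only on $D$. Rescale $X$, and inversely $A$, so that $\E X_{it}^2=1$. Since $1/100\le\E R^2\le4$, we then have
\begin{equation}\label{eq:tails}
\p(|X_{it}|\ge u)\le2e^{-\theta u^2/200},\qquad \p(0<|X_{it}|\le u)\le2Mu .
\end{equation}
Throughout, $q$ is an integer, larger than a constant $q_0(D)$, such that
\begin{equation}\label{eq:q}
nDd\le q,\qquad M\le q,\qquad 1/q\le\theta\le1-1/q,
\end{equation}
and we put $b=5q^3$.

For a cube $Q\subset\Z^D$ with side $w$, let
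\[
I(Q)=[n]\times\big(Q-\{0,\ldots,d\}^D\big)
\]
be the set of inputs which influence the outputs in $Q$. For a filter $B$ of degree at most $d$, let $T_Q(B)\colon\R^{I(Q)}\to\R^{[n]\times Q}$ be the matrix of convolution with $B$. Put $T_Q=T_Q(A)$ and $K_Q=\ker T_Q$.

The map $T_Q$ is onto. Indeed, a vector $f$ with $f^TT_Q=0$ gives a Laurent polynomial with $f(z^{-1})^TA(z)=0$, and so $f=0$. Consequently
\begin{equation}\label{eq:dim}
\dim K_Q=n\big((w+d)^D-w^D\big)\le\frac{nDd}{w}\,(w+d)^D .
\end{equation}
We define norms on output vectors and on filters by
\[
|v|_Q=\min\{\|u\|\colon T_Qu=v\},\qquad \|B\|_w^2=\sum_{\alpha\in I(Q)}|T_Q(B)e_\alpha|_Q^2 .
\]
Note that $|v|_Q^2=v^T(T_QT_Q^T)^{-1}v$ and that $T_QT_Q^T$ is the covariance matrix of $(y_t)_{t\in Q}$. All these objects are invariant under translations, so we sometimes write $w$ in place of the index $Q$. We will use two simple facts.

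\begin{itemize}
\item[(W1)] If $Q'\subseteq Q$, then restricting a solution of $T_Qu=v$ to $I(Q')$ gives a solution of the corresponding equation on $Q'$. Hence restriction maps $K_Q$ into $K_{Q'}$ and does not increase the norm $|\cdot|$. Also, $\|B\|_w$ is nondecreasing in $w$.
\item[(W2)] Let $\ell_\alpha$ be the squared length of the projection of $e_\alpha$ onto $K_Q$. Then $|T_Qe_\alpha|_Q^2=1-\ell_\alpha$ and $\sum_\alpha\ell_\alpha=\dim K_Q$. By \eqref{eq:dim}, for each $i\in[n]$ there is $\alpha=(i,t)\in I(Q)$ with $\ell_\alpha\le nDd/w$.
\end{itemize}

Finally, say that $\beta\in I(Q)$ is \emph{covered} by a set $Z\subseteq I(Q)$ if
\[
|\xi_\beta|\le\|\xi_{Z\setminus\{\beta\}}\|\qquad\text{for all }\xi\in K_Q .
\]

\begin{prop}\label{prop:main}
Assume \eqref{eq:q}, and let $A$ have degree at most $d$ and $\det A(z)\not\equiv0$.
\begin{itemize}
\item[(a)] There is $w\in(4b,q^{D+7}]$ such that $\|B\|_w^2\le2\|B\|_{w-4b}^2$ for all filters $B$ of degree at most $d$.
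\end{itemize}
Next, let $Q$ be a cube with any side $w\in(4b,q^{D+7}]$, and let $Q'$ be the concentric cube with side $w-2b$. Put $m=|I(Q)|$, $\bx=(X_\alpha)_{\alpha\in I(Q)}$, $S=\supp\bx$ and $Z=I(Q)\setminus S$.
\begin{itemize}
\item[(b)] Each $\beta\in I(Q')$ is covered by $Z$ with probability at least $1-2^{-q}$.
\item[(c)] For every filter $B$ of degree at most $d$,
\[
\E\min_{\supp h\subseteq S}|T_Q(B)\bx-T_Qh|_Q^2\ \ge\ \frac1{36qm}\,\min_\Lambda\|B-A\Lambda\|_{w-4b}^2 .
\]
\end{itemize}
\end{prop}

Part (c) says that a perturbation of the filter cannot be compensated by changing the nonzero values of $X$, unless it merely rescales the sources. The bound involves the norm of a smaller window, and the norms of two windows may differ by a factor exponential in $d$. Part (a) finds a size at which they do not.

The proposition uses only that the entries of $X$ are independent and have mean zero and variance one, and that each is nonzero with probability $\theta$. It therefore remains valid if we change the signs of some sources.

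\subsection{Main steps of the proof of Theorem \ref{thm:main}}\label{sec:steps}

We use constants $C_1,\ldots,C_6$ depending only on $D$. Each is chosen sufficiently large in terms of the preceding ones, and $q_0$ is chosen last. Set
\[
q=\lfloor p^{1/C_5}\rfloor,\qquad \sigma=q^{-C_1},\qquad J=q^{C_2},\qquad\tau=q^{-C_3}.
\]
If the constant $C$ in the theorem is large enough, then $q\ge q_0$, and \eqref{eq:q} holds even with $d$ replaced by $4nDd$. We take $C_1$ so large that, also for this larger degree, $|I(Q)|\le q^{C_1}$ for all cubes with side at most $q^{D+7}$.

\medskip\noindent\textbf{Step 1.} Approximate inversion.
\medskip

We first find linear filters which approximately separate the sources. We use the kurtosis, as in \cite{Wiggins,Donoho,SW}, and random contractions of the cumulant tensor, as in \cite{MSS,AY}. Fact (W2) makes the accuracy independent of $A$.

\begin{lemma}\label{le:equal}
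Let $\varepsilon=\tau/q$. Using the observations in $[q^{C_4}]^D$ and $q^{O(1)}$ operations, one can find with probability at least $1-1/q$ translation invariant linear maps $Y\mapsto(\tilde X_{it})_t$, $i\in[n]$, of range at most $q^{C_4}$, with the following property. For some permutation $\pi$, signs $c_i$ and shifts $s_i\in[2nDd+d]^D$, the difference $\tilde X_{it}-c_iX_{\pi(i),t+s_i}$ is a linear combination of entries of $X$ whose coefficient vector has norm at most $\varepsilon$.
\end{lemma}

\begin{proof}
Put $\lambda=\varepsilon^2/49$, $V=\lceil q/\lambda\rceil$ and $N=|I([V]^D)|$. Take many cubes with side $6(V+d)$ and with disjoint input sets. The corresponding input vectors are i.i.d., and by \eqref{eq:tails} their entries have eighth moments at most $q^{O(1)}$. By Chebyshev's inequality, $q^{O(1)}$ cubes suffice to make all their empirical moments of orders two and four accurate up to any prescribed negative power of $q$, with probability at least $1-1/(2q)$. We work on this event.

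Choose a subcube with side $V$ at the same position in each cube, and let $\bx_j$ and $\by_j=T_V\bx_j$ be its input and output vectors. By the Cholesky decomposition, find $G_0$ such that the vectors $G_0\by_j$ have empirical second moment matrix equal to the identity. The matrix $F=G_0T_V$ then has nearly orthonormal rows. Put $U=(FF^T)^{-1/2}F$ and $v_\beta=Ue_\beta$. Then
\[
\sum_\beta v_\beta v_\beta^T=\mathrm{Id},\qquad\|v_\beta\|^2=1-\ell_\beta .
\]
Let $\mathcal K$ be the symmetric four-tensor for which $\mathcal K(u,u,u,u)$ is the empirical mean of $\langle u,G_0\by_j\rangle^4-3\|u\|^4$. We have $\E\langle c,\bx_j\rangle^4=3\|c\|^4+\kappa\sum_\beta c_\beta^4$ and $|\kappa|\ge1/q$. Hence, if the moments are accurate enough,
\begin{equation}\label{eq:tensor}
\|F-U\|\le\lambda,\qquad\Big\|\kappa^{-1}\mathcal K-\sum_\beta v_\beta^{\otimes4}\Big\|_F\le\frac{\lambda}{10N}.
\end{equation}

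Repeat the following $N^{14}$ times. Draw a matrix $\Gamma$ with independent standard Gaussian entries, and form the symmetric matrix $\mathcal K(\Gamma,\cdot,\cdot)$ by contracting two indices. Find a unit vector $u$ which maximizes its quadratic form, up to an error of $\lambda/10$ times its norm. This can be done by the power method. Call $u$ a candidate, and associate with it the unit vector $c=U^Tu$.

Fix $i\in[n]$. By (W2) there is $\alpha=(i,t)$ with $\ell_\alpha\le\lambda$. We claim that with probability at least $N^{-13}$ a candidate satisfies $c_\alpha^2\ge1-4\lambda$. Since $\Gamma$ and $-\Gamma$ have the same law, we may assume that $\kappa>0$. Put $v=v_\alpha/\|v_\alpha\|$ and write $\Gamma=\zeta vv^T+\Gamma'$, where $\zeta=v^T\Gamma v$ is standard Gaussian and independent of $\Gamma'$. With probability at least $N^{-13}$,
\[
\zeta\ge5\sqrt{\log N},\qquad\max_\beta|v_\beta^T\Gamma'v_\beta|\le2\sqrt{\log N},\qquad\|\Gamma'\|_F\le2N .
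\]
Let $\gamma_\beta=v_\beta^T\Gamma v_\beta$. Since $\sum_{\beta\ne\alpha}\langle v,v_\beta\rangle^2=\ell_\alpha$, on this event we have $\gamma_\alpha=(1-\ell_\alpha)\zeta\ge0.99\zeta$ and $|\gamma_\beta|\le\gamma_\alpha/2$ for $\beta\ne\alpha$.

By \eqref{eq:tensor}, the value $\kappa^{-1}\mathcal K(\Gamma,u,u)$ differs from $\sum_\beta\gamma_\beta c_\beta^2$ by at most $\lambda\zeta/10$. For $u=v$ this sum is at least $\gamma_\alpha(1-3\lambda/2)$. For any unit $u$ it is at most $\gamma_\alpha(1-(1-c_\alpha^2)/2)$. Comparing the two bounds proves the claim. Thus, with probability at least $1-ne^{-N}$, such a candidate is found for every $i$.

Keep the candidates for which $|\mathcal K(u,u,u,u)|$ is at least $1-10\lambda$ times its maximum over all candidates. Those just described have $\sum_\beta c_\beta^4\ge1-8\lambda$, so by \eqref{eq:tensor} they are kept. Conversely, each kept candidate has $\max_\beta c_\beta^2\ge\sum_\beta c_\beta^4\ge1-20\lambda$. Therefore, for some $\beta$ and some sign,
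\[
\|F^Tu\mp e_\beta\|\le\sqrt{40\lambda}+\lambda\le\varepsilon .
\]
Applying the functional $u^TG_0$ to all translates of the window, we get a filter whose output approximates a signed shift of one source, with the required accuracy.

It remains to sort and align these filters. The empirical second moments of all linear forms on the large cubes are accurate, including forms which depend on the data. If two filters approximate different sources, their outputs have covariance at most $3\varepsilon$ in modulus at every lag. If they approximate the same source, the modulus is at least $1-3\varepsilon$ at some lag whose coordinates are at most $V+d$ in modulus. We can therefore select one filter for each source.

Now let $Q_0=[2nDd]^D$. Consider the $L_2$ norm of the projection of $X_\beta$ onto the linear span of the coordinates of $y_t$, $t\in Q_0$. It vanishes if $\beta\notin I(Q_0)$. By (W2), for each source it is at least $1/\sqrt2$ for some $\beta\in I(Q_0)$. For each selected filter, search the shifts with coordinates at most $2(V+d)$ in modulus for one whose output has empirical projection of norm at least $1/2$. Such a shift exists, and the shifted output approximates $\pm X_\beta$ for some $\beta\in I(Q_0)$. A further shift by $(d,\ldots,d)$ gives $s_i\in[2nDd+d]^D$.
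\end{proof}

We condition on the data and the random choices used in the lemma. We replace $(A,X)$ by the equivalent pair \eqref{eq:equiv} which the lemma provides. The new filter has degree at most $4nDd$, and from now on we denote this number by $d$.

Call $t$ \emph{fresh} if $t\in[p^{1/3},p-p^{1/3}]^D$. For fresh $t$, the value $\tilde X_{it}$ can be computed from the observations. Both $\tilde X_{it}$ and $X_{it}$ depend only on entries that were not involved in the lemma. By \eqref{eq:tails} and the tail bound for sums of independent subgaussian variables, $\p(|\tilde X_{it}-X_{it}|>q\varepsilon)\le2e^{-cq}$ for an absolute $c>0$. Hence, with probability at least $1-1/q$,
\begin{equation}\label{eq:uniform}
|\tilde X_{it}-X_{it}|\le\tau,\qquad|X_{it}|\le q\qquad\text{for all $i$ and all fresh $t$.}
\end{equation}

\medskip\noindent\textbf{Step 2.} The supports and the size of the window.
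\medskip

Take $J$ cubes with side $q^{D+7}$ whose input sets are disjoint and consist of fresh sites. Given $w\le q^{D+7}$, let $\bx_j$ and $\by_j$ be the input and output vectors of the corner subcube with side $w$ in the $j$-th cube. Put $S_j=\supp\bx_j$.

\begin{lemma}\label{le:sample}
With probability at least $1-3/q$ the following properties hold.
\begin{itemize}
\item[(P1)] For every $w$, the eigenvalues of $J^{-1}\sum_j\bx_j\bx_j^T$ lie in $[1/2,2]$.
\item[(P2)] If $w\in(4b,q^{D+7}]$ and $\|B\|_w^2\le32\|B\|_{w-4b}^2$ for all $B$, then for all $B$,
\[
\frac1J\sum_j\min_{\supp h\subseteq S_j}|T_w(B)\bx_j-T_wh|_w^2\ \ge\ 16\sigma^2\min_\Lambda\|B-A\Lambda\|_w^2 .
\]
\item[(P3)] No entry of any $\bx_j$ has modulus in $(0,2\tau]$.
\end{itemize}
\end{lemma}

\begin{proof}
Property (P1) follows from Chebyshev's inequality, applied entrywise. Property (P3) fails with probability at most $Jq^{C_1}\cdot4q\tau\le1/q$, by \eqref{eq:tails}.

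For (P2), fix $w$ as in the statement. The $j$-th summand is a quadratic form in $B$. It vanishes on the filters $A\Lambda$, since $\Lambda\bx_j$ is supported in $S_j$. It is therefore a form on the quotient by these filters, a space of dimension $q^{O(1)}$ which we equip with the quotient norm of $\|\cdot\|_w$. By the Cauchy-Schwarz inequality, the form has norm at most $\|\bx_j\|^2$. By Proposition \ref{prop:main}(c), its expectation has smallest eigenvalue at least $(32\cdot36\,qm)^{-1}\ge32\sigma^2$. Apply Chebyshev's inequality to its entries in an orthonormal basis, and take a union bound over $w$.
\end{proof}

Assume from now on \eqref{eq:uniform} and (P1)--(P3). For each $w$, compute a matrix $G_w$ such that $G_w^TG_w$ is the inverse of $J^{-1}\sum_j\by_j\by_j^T$. By (P1), the singular values of $G_wT_w$ lie in $[2^{-1/2},2^{1/2}]$. Hence
\begin{equation}\label{eq:norms}
\tfrac12|v|_w^2\le\|G_wv\|^2\le2|v|_w^2,\qquad
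\tfrac12\|B\|_w^2\le\|G_wT_w(B)\|_F^2\le2\|B\|_w^2 .
\end{equation}
The algorithm chooses $w\in(4b,q^{D+7}]$ for which
\[
\|G_wT_w(B)\|_F^2\le8\|G_{w-4b}T_{w-4b}(B)\|_F^2\qquad\text{for all }B .
\]
This is a test of positive semidefiniteness for a known matrix. By Proposition \ref{prop:main}(a) and \eqref{eq:norms}, some $w$ passes it. By \eqref{eq:norms} again, any $w$ which passes satisfies the hypothesis of (P2).

Fix this $w$ and drop it from the notation. Write $\|B\|_G=\|GT(B)\|_F$, and $\|f\|_\av^2=J^{-1}\sum_j\|f_j\|^2$ for a sequence of vectors $f=(f_j)$. By \eqref{eq:uniform} and (P3), the set $S_j$ consists exactly of the positions where $|\tilde X|>\tau$. Let $\hat\bx_j$ equal $\tilde X$ on $S_j$ and zero elsewhere. Then
\[
\|\hat\bx-\bx\|_\av\le\eta:=\tau\sqrt m .
\]

\medskip\noindent\textbf{Step 3.} Exact recovery of the filter.
\medskip

Let $A^{(0)}$ minimize $\|G(\by-T(B)\hat\bx)\|_\av$ over all $B$. The value at $B=A$ is at most $\sqrt2\eta$. By (P1), $\|GT(B)\hat\bx\|_\av\ge\frac12\|B\|_G$ for every $B$. Therefore
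\begin{equation}\label{eq:init}
\|A^{(0)}-A\|_G\le6\eta .
\end{equation}

Next we fix the scales of the sources. Let $B^i$ be the filter obtained from $B$ by keeping only its $i$-th column. For the inner product of $\|\cdot\|_G$, filters with different nonzero columns are orthogonal. By (W2) and \eqref{eq:norms}, $\|A^i\|_G\ge1/2$ and $\|A\|_G^2\le2m$. Define the affine space
\[
\mathcal A=\{B\colon\langle B^i-A^{(0),i},A^{(0),i}\rangle_G=0\text{ for all }i\}.
\]
It contains $A^*=A\Lambda^*$, where $\Lambda^*=\diag(\lambda_i)$ and $\lambda_i^{-1}=\langle A^i,A^{(0),i}\rangle_G/\|A^{(0),i}\|_G^2$. By \eqref{eq:init} we have $|\lambda_i^{-1}-1|\le24\eta$.

Put $X^*=(\Lambda^*)^{-1}X$, let $\bx_j^*$ be the corresponding input vectors, and let $h^*=\bx^*-\hat\bx$. Then $\supp h_j^*\subseteq S_j$ and
\[
\|h^*\|_\av\le\rho:=40\eta\sqrt m,\qquad\|A^{(0)}-A^*\|_G\le1 .
\]
If $\Delta$ is a difference of two elements of $\mathcal A$, then \eqref{eq:init} gives $|\langle\Delta^i,A^i\rangle_G|\le12\eta\|\Delta^i\|_G\|A^i\|_G$. It follows that $\min_\Lambda\|\Delta-A\Lambda\|_G\ge\frac12\|\Delta\|_G$. Together with (P2) and \eqref{eq:norms}, this yields
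\begin{equation}\label{eq:stable}
\|G(T(\Delta)\bx-Tf)\|_\av\ge\sigma\|\Delta\|_G\qquad\text{whenever }\supp f_j\subseteq S_j\text{ for all }j .
\end{equation}

We now run a damped Gauss-Newton iteration in the spirit of \cite{Marquardt}, with $\hat\bx$ kept fixed. Given $A^{(k)}$, let $(A^{(k+1)},h)$ minimize
\begin{equation}\label{eq:iter}
\big\|G\big(\by-T(B)\hat\bx-T(A^{(k)})h\big)\big\|_\av^2+4^{-k}\|h\|_\av^2
\end{equation}
over $B\in\mathcal A$ and $h=(h_j)$ with $\supp h_j\subseteq S_j$. This is a linear least squares problem of size $q^{O(1)}$.

\begin{lemma}\label{le:conv}
For all $k\ge0$, the error $\Delta_k=A^{(k)}-A^*$ satisfies $\|\Delta_k\|_G\le2^{-k}$.
\end{lemma}

\begin{proof}
We know this for $k=0$. Assume it for $k$. Since $\by=T(A^*)(\hat\bx+h^*)$, the residual in \eqref{eq:iter} at $(B,h)$ equals
\[
T(A^*)(h^*-h)-T(B-A^*)\hat\bx-T(\Delta_k)h .
\]
Hence the value of \eqref{eq:iter} at $(A^*,h^*)$ is at most $2\cdot4^{-k}\rho^2$. At the minimizer, we therefore have $\|h\|_\av\le\sqrt2\rho$, and the whitened residual has norm at most $\sqrt2\rho\,2^{-k}$.

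The vectors $f_j=\Lambda^*(h_j^*-h_j)$ are supported in $S_j$, and $T(A^*)(h^*-h)=Tf$. By \eqref{eq:stable} and the triangle inequality,
\[
\sigma\|\Delta_{k+1}\|_G\le\|G(T(\Delta_{k+1})\bx-Tf)\|_\av\le2\sqrt2\rho\,2^{-k}+\eta\|\Delta_{k+1}\|_G .
\]
For large $C_3$ we have $\eta\le\sigma/2$ and $\rho\le\sigma/12$. This gives $\|\Delta_{k+1}\|_G\le2^{-k-1}$.
\end{proof}

The argument does not need $h$ to converge, only to remain small. This matters because inputs near the boundary of a window may be impossible to determine from that window.

Since $w>d$, each column of a filter $\Delta$ appears in full in some vector $T(\Delta)e_\alpha$. Thus $\|\Delta\|_F\le\|T\|\,\|\Delta\|_w$. Moreover $\|T\|\le\sum_s\|A_s\|\le q^{O(1)}\|A^*\|_F$, and so
\begin{equation}\label{eq:A}
\|A^{(k)}-A^*\|_F\le q^{O(1)}2^{-k}\|A^*\|_F .
\end{equation}

\medskip\noindent\textbf{Step 4.} Recovery of the sources and conclusion of the proof.
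\medskip

In the whole sample, thresholding may miss some very small nonzero entries. We allow for this by enumerating a bounded number of exceptions.

For $\beta=(i,t)$ with $t\in[\sqrt p,p-\sqrt p]^D$, fix a cube $Q$ with side $w$ such that $\beta\in I(Q')$. All its inputs are fresh. Let $\bx$, $\bx^*$ and $\by$ now denote the vectors of this cube, with $S=\supp\bx$ and $Z=I(Q)\setminus S$. With probability at least $1-2/q$, the following two properties hold for all $\beta$ and all possible values of $w$.
\begin{itemize}
\item[(P4)] At most $C_6$ entries of $\bx$ have modulus in $(0,2\tau]$.
\item[(P5)] For every $E\subseteq I(Q)$ with $|E|\le C_6$, the index $\beta$ is covered by $Z\setminus E$.
\end{itemize}
Indeed, for a fixed cube, (P4) fails with probability at most $(4q\tau m)^{C_6}\le q^{-C_6}$, which allows a union bound if $C_6$ is large. As for (P5), the law of $Z\setminus E$ is the law of $Z$ conditioned on $Z\cap E=\emptyset$. This event has probability at least $q^{-C_6}$. By Proposition \ref{prop:main}(b), each of the $q^{O(1)}$ requirements in (P5) thus fails with probability at most $q^{C_6}2^{-q}$.

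Let $\hat S\subseteq I(Q)$ be the set where $|\tilde X|>\tau$. By \eqref{eq:uniform} and (P4), we have $\hat S\subseteq S$ and $|S\setminus\hat S|\le C_6$. The algorithm minimizes
\[
\|G(\by-T(A^{(k)})u)\|^2+4^{-k}\|u\|^2
\]
over all sets $E$ with $|E|\le C_6$ and all $u$ supported in $\hat S\cup E$. It returns $\hat X_\beta=u_\beta$.

The vector $\bx^*$ is feasible, and by Lemma \ref{le:conv} its value is at most $2\cdot4^{-k}\|\bx^*\|^2$. Hence the minimizer satisfies $\|u\|\le\sqrt2\|\bx^*\|$ and
\[
\|GT(A^*)(\bx^*-u)\|\le\|G(\by-T(A^{(k)})u)\|+\|GT(\Delta_k)u\|\le2\sqrt2\,2^{-k}\|\bx^*\| .
\]
By \eqref{eq:norms}, the vector $f=\Lambda^*(\bx^*-u)$ is within distance $\delta=4\cdot2^{-k}\|\bx^*\|$ of some $\xi\in K_Q$. Since $f$ vanishes on $Z\setminus E$, property (P5) gives $|\xi_\beta|\le\delta$, and so $|f_\beta|\le2\delta$. Using \eqref{eq:uniform} to bound $\|\bx^*\|$, we obtain
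\begin{equation}\label{eq:X}
|\hat X_\beta-X^*_\beta|\le q^{O(1)}2^{-k}.
\end{equation}

The factors $q^{O(1)}$ in \eqref{eq:A} and \eqref{eq:X} are removed by $O(\log q)$ additional iterations. The total probability of failure is at most $7/q$. Each iteration in Step 3 takes $p^{O(1)}$ operations, and so does each of the other steps. Finally, $1/2\le\lambda_i\le2$, which gives the stated normalization. Theorem \ref{thm:main} follows. \qed

\section{Proof of Proposition \ref{prop:main}}\label{sec:prop}

We start with a discrete analogue of H\"ormander's inequality for differential operators with constant coefficients \cite{Hormander}. It loses a factor exponential in the degree. This will be harmless, since only the logarithm of that factor enters part (a). In this section, norms of polynomials are norms of their coefficient sequences.

\begin{lemma}\label{le:fund}
Let $a\not\equiv0$ be a real polynomial of degree at most $r$ in each of $D$ variables, where $r\ge1$. Let $P\subset\Z^D$ be a cube with side $v$ containing the origin. Then there is a finitely supported sequence $\phi$ such that $a*\phi=\delta_0$ on $P$ and
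\[
\|\phi\|\le L/\|a\|_\infty,\qquad\text{where }L=2(6Drv^D)^{Dr}.
\]
\end{lemma}

\begin{proof}
Let $\epsilon=1/(2Drv^D)$. Consider first a complex polynomial $g=c\prod_j(z-\zeta_j)$ in one variable, of degree at most $r$. Outside a subset of the unit circle of normalized measure at most $r\epsilon$, we have $|z-\zeta_j|\ge\epsilon$ for all $j$. At such points $1+|\zeta_j|\le2+|z-\zeta_j|\le3|z-\zeta_j|/\epsilon$, and therefore
\[
|g(z)|\ge(\epsilon/3)^r|c|\prod_j(1+|\zeta_j|)\ge(\epsilon/3)^r\|g\|_\infty .
\]
Apply this in one variable at a time, following a coefficient of $a$ of largest modulus. By Fubini's theorem, $|a(z)|\ge(\epsilon/3)^{Dr}\|a\|_\infty$ outside a subset of the torus of measure at most $Dr\epsilon=1/(2v^D)$.

If a Laurent polynomial $f$ has its exponents in a cube with side $v$, then $|f(z)|^2\le v^D\|f\|^2$ on the torus. The exceptional set thus carries at most half of $\int|f|^2$. By Parseval's identity, $\|af\|\ge\|a\|_\infty\|f\|/L$. Up to a reflection, this says that the adjoint of the map $\phi\mapsto(a*\phi)|_P$ is bounded below by $\|a\|_\infty/L$. Hence the map has a right inverse of norm at most $L/\|a\|_\infty$, which we apply to $\delta_0$.
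\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(a)]
Let $r=nd\le q$ and $a=\det A$. For a filter $B$ put $H=\adj(A)B$. Both $a$ and $H$ have degree at most $r$ in each variable, and $H=0$ only if $B=0$. Write $B^i$ and $H^i$ for the $i$-th columns, viewed as sequences of vectors. We compare $\|B\|_w$ with $\|H\|_F/\|a\|_\infty$.

For a lower bound, take $Q=[2r+1]^D$ and $t_0=(r+1,\ldots,r+1)$. Let $g$ be the solution of $T_Qg=T_Q(B)e_{(i,t_0)}$ of least norm, extended by zero. Then $A*g=B^i(\cdot-t_0)$ on $Q$. Convolving with $\adj(A)$, we get $a*g=H^i(\cdot-t_0)$ on $t_0+\{0,\ldots,r\}^D$. Thus $\|H^i\|\le(r+1)^D\|a\|_\infty\|g\|$, and
\[
\|B\|_{2r+1}\ge(r+1)^{-D}\,\|H\|_F/\|a\|_\infty .
\]

For an upper bound, apply Lemma \ref{le:fund} with $P=[-w-2d,w+2d]^D$ and put $g=H^i*\phi$. Then $A*g=B^i*(a*\phi)$, which equals $B^i$ on $[-w-d,w+d]^D$. So for every $\alpha=(i,t)\in I([w]^D)$, the translate of $g$ by $t$, restricted to the input set, solves $T_wu=T_w(B)e_\alpha$. Since $\|g\|\le(r+1)^{D/2}\|H^i\|\,\|\phi\|$, we obtain
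\[
\|B\|_w\le(w+d)^{D/2}(r+1)^{D/2}L\,\|H\|_F/\|a\|_\infty .
\]
The two bounds show that
\begin{equation}\label{eq:growth}
\|B\|_w^2\le e^{O(q\log q)}\|B\|_{2r+1}^2\qquad\text{for }w\le q^{D+7}.
\end{equation}

Let $\Phi_j$ be the matrix of the quadratic form $\|\cdot\|_{w_j}^2$, where $w_j=2r+1+4bj$ and $0\le j\le q^{D+4}/25$. All these $w_j$ are at most $q^{D+7}$. The forms are positive definite, nondecreasing by (W1), and act on a space of dimension $n^2(d+1)^D=O(q^{D+2})$. By \eqref{eq:growth},
\[
\log\det\Phi_j-\log\det\Phi_0=O(q^{D+3}\log q).
\]
If (a) fails for $w=w_j$, then all eigenvalues of $\Phi_{j-1}^{-1}\Phi_j$ are at least $1$ and one of them exceeds $2$. In that case $\det\Phi_j\ge2\det\Phi_{j-1}$. For large $q$ this cannot happen at every step.
\end{proof}

In the remaining two parts, a \emph{small cube} is a cube with side $4q^3$. Let $Q''$ be the cube concentric with $Q$ with side $w-4b$. Since $b\ge4q^3+d$, a small cube whose input set meets $I(Q')$ lies in $Q$. Likewise, a small cube whose input set meets $I(Q'')$ lies in $Q'$.

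\begin{proof}[Proof of Proposition \ref{prop:main}(b)]
We use a leave-one-out count of leverage scores, as in \cite{Cohen}, and then translation invariance. Let $P$ be a small cube, and let $Z_0\subseteq I(P)$ contain each index independently with probability $q^{-2}$.

Suppose that $\gamma\in Z_0$ is not covered by $Z_0$ with respect to $K_P$. Then some $\xi\in K_P$ has $\xi_\gamma^2>\frac12\|\xi_{Z_0}\|^2$. Hence the projection of $e_\gamma$ onto the subspace $\{\xi_{Z_0}\colon\xi\in K_P\}$ has squared length greater than $1/2$. These squared lengths sum to at most $\dim K_P$, so there are at most $2\dim K_P$ such indices. Whether $\gamma$ is covered is independent of the event $\gamma\in Z_0$. Therefore
\[
q^{-2}\sum_{\gamma\in I(P)}\p(\gamma\text{ is not covered by }Z_0)\le2\dim K_P .
\]
By \eqref{eq:dim}, each source has an index for which this probability is at most $2q^2nDd/(4q^3)\le1/2$.

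Given $\beta\in I(Q')$, translate $P$ so that this index of the source of $\beta$ becomes $\beta$ itself. Then $P\subseteq Q$. The union of $q$ independent copies of $Z_0$ contains each index independently, with probability at most $1/q\le1-\theta$. So it can be coupled to be a subset of $Z$. With probability at least $1-2^{-q}$, one of the copies covers $\beta$ with respect to $K_P$. By (W1), $Z$ then covers $\beta$ with respect to $K_Q$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}(c)]
For each $\alpha\in I(Q)$ choose $g^\alpha$ with $T_Qg^\alpha=T_Q(B)e_\alpha$. For $W\subseteq I(Q)$ put
\[
\delta_\alpha(W)=\min_{\xi\in K_Q}\|(g^\alpha-\xi)_W\|,\qquad\varepsilon_\alpha^2=\E\,\delta_\alpha(Z\setminus\{\alpha\})^2 .
\]
By the definition of $|\cdot|_Q$,
\[
\min_{\supp h\subseteq S}|T_Q(B)\bx-T_Qh|_Q^2=\min_{\xi\in K_Q}\Big\|\Big(\sum_\alpha X_\alpha g^\alpha-\xi\Big)_Z\Big\|^2 .
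\]
Given $S$, this is a quadratic form in the variables $X_\alpha$, $\alpha\in S$. They are independent and have mean zero and variance $1/\theta$. Since $\p(\alpha\in S)=\theta$, the left-hand side of (c) equals $\sum_\alpha\varepsilon_\alpha^2$.

Fix $\alpha\in I(Q'')$ and write $W=Z\setminus\{\alpha\}$. The law of $W$ is that of $Z$ conditioned on $\alpha\notin Z$. By part (b), the event $\mathcal C$ that $W$ covers all of $I(Q')$ has probability at least $1-qm2^{-q}\ge1/2$. Let $f=g^\alpha-\xi^0$, where $\xi^0$ attains the minimum in $\delta_\alpha(W)$. We claim that on $\mathcal C$,
\begin{equation}\label{eq:loo}
f_\beta^2\le2\,\delta_\alpha(W\cup\{\beta\})^2\qquad\text{for all }\beta\in I(Q')\setminus\{\alpha\}.
\end{equation}
This is clear if $\beta\in W$. Otherwise, note that $f_W$ is orthogonal to $\xi_W$ for all $\xi\in K_Q$. Since $\beta$ is covered,
\[
\|(f-\xi)_W\|^2+(f_\beta-\xi_\beta)^2\ge\|\xi_W\|^2+(f_\beta-\xi_\beta)^2\ge\xi_\beta^2+(f_\beta-\xi_\beta)^2\ge f_\beta^2/2 ,
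\]
which proves \eqref{eq:loo}.

The law of $W\cup\{\beta\}$ is that of $W$ conditioned on $\beta\in W$, an event of probability at least $1/q$. Hence $\E\,\delta_\alpha(W\cup\{\beta\})^2\le q\varepsilon_\alpha^2$. Summing \eqref{eq:loo} over $\beta$ and using $\p(\mathcal C)\ge1/2$, we find a realization of $f$ for which
\[
\sum_{\beta\in I(Q')\setminus\{\alpha\}}f_\beta^2\le4qm\,\varepsilon_\alpha^2=:\omega_\alpha^2 .
\]
Put $c_\alpha=f_\alpha$. The restriction of $f-c_\alpha e_\alpha$ to $I(Q')$ is mapped by $T_{Q'}$ to $T_{Q'}(B-c_\alpha A)e_\alpha$. Thus
\begin{equation}\label{eq:local}
|T_{Q'}(B-c_\alpha A)e_\alpha|_{Q'}\le\omega_\alpha .
\end{equation}

It remains to replace $c_\alpha$ by a number which depends only on the source. For each $i$, use (W2) to fix a small cube $P$ and an index $\gamma=(i,t)\in I(P)$ with $\ell_\gamma\le1/2$. Put $u_i=T_P(A)e_\gamma$ and $v_i=T_P(B)e_\gamma$, so that $|u_i|_P\ge1/\sqrt2$. Let $\lambda_i$ minimize $|v_i-\lambda u_i|_P$ over $\lambda\in\R$.

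If $\alpha\in I(Q'')$ belongs to the source $i$, translate $P$ so that $\gamma$ becomes $\alpha$. The translate lies in $Q'$, so \eqref{eq:local} and (W1) give $|v_i-c_\alpha u_i|_P\le\omega_\alpha$. By Pythagoras' theorem, $|c_\alpha-\lambda_i|\le\sqrt2\,\omega_\alpha$. Now use \eqref{eq:local} and (W1) once more, together with $|T_{Q''}e_\alpha|_{Q''}\le1$. We obtain
\[
|T_{Q''}(B-\lambda_iA)e_\alpha|_{Q''}\le(1+\sqrt2)\,\omega_\alpha\le3\omega_\alpha .
\]
Summing the squares over $\alpha\in I(Q'')$ gives $\|B-A\diag(\lambda_i)\|_{w-4b}^2\le36qm\sum_\alpha\varepsilon_\alpha^2$, which is the assertion.
\end{proof}

\end{document}
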